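\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[hmargin=2cm,vmargin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cS{\mathcal{S}}
\def\cK{\mathcal{K}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\erfc{\operatorname{erfc}}
\def\reg{\mathrm{reg}}
\def\Tr{\mathrm{Tr}}
\def\SL{\mathrm{SL}}

\begin{document}

\title{Limits of modular traces at all real points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a weakly holomorphic modular function on $\Gamma_0(N)$, and let $H(f)(z)=\sum_{d>0}\Tr_d(f)e^{2\pi idz}$ be the generating series of its traces of cycle integrals. For $f$ without constant terms, Choi and Lim expressed the renormalized radial limits of $H(f)$ at fractions with denominator divisible by $4N$ through a regularized $L$-function of traces of singular moduli. We determine the radial behavior of $H(f)$ at every real point, for every $f$ and every $N$. At a rational point, we give the complete asymptotic expansion in terms of $L$-values. At an irrational point $x$, we compute $H(f)(x+iy)$ from the continued fraction of $x$ up to $O(y^{-1/4})$. Unless all traces of negative index vanish, we also prove a uniform lower bound of order $y^{-1/4}$, so that no radial limit exists at $x$. Finally, we show that the renormalized limits at any infinite set of points $1/c$ determine all traces of singular moduli of $f$.
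\end{abstract}

\maketitle

\section{Introduction}

For $z=x+iy$ in the upper half plane $\HH$, write $q=e(z):=e^{2\pi iz}$, and let
\[
j_1(z):=j(z)-744=q^{-1}+196884q+\cdots.
\]
Summing $j_1$ over the CM points of discriminant $d<0$ gives the trace of singular moduli $\Tr_d(j_1)$. By a theorem of Zagier \cite{Zag}, these traces are the coefficients of a weakly holomorphic modular form of weight $\frac32$. For $d>0$, cycle integrals take the place of CM values. Duke, Imamo\=glu, and T\'oth \cite{DIT} showed that their traces generate a mock modular form of weight $\frac12$ whose shadow is a multiple of Zagier's form. The two results were carried over to arbitrary level in \cite{BF} and \cite{BFI}.

Let $M_0^!(\Gamma_0(N))$ be the space of weakly holomorphic modular functions on $\Gamma_0(N)$. Let $\mathcal Q_{d,N}$ consist of the integral binary quadratic forms $[a,b,c]$ of discriminant $d$ with $N\mid a$, taken positive definite if $d<0$. With $\Gamma=\Gamma_0(N)/\{\pm1\}$, the modular traces of $f\in M_0^!(\Gamma_0(N))$ are
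\[
\Tr_d(f):=
\begin{cases}
\sum_{Q\in\Gamma\backslash\mathcal Q_{d,N}}|\Gamma_Q|^{-1}f(z_Q)&\text{if $d<0$},\\
-\frac1{2\pi}\int^{\reg}_{\Gamma\backslash\HH}f(z)\frac{dxdy}{y^2}&\text{if $d=0$},\\
\frac1{2\pi}\sum_{Q\in\Gamma\backslash\mathcal Q_{d,N}}\int^{\reg}_{\Gamma_Q\backslash c_Q}f(z)\frac{dz}{Q(z,1)}&\text{if $d>0$}.
\end{cases}
\]
Here, $z_Q$ is the CM point and $c_Q$ is the oriented geodesic of $Q$, and the integrals are regularized as in \cite{BFI}. We put
\begin{align}
H(f)(z)&:=\sum_{d>0}\Tr_d(f)q^d,\nonumber\\
W(f)(z)&:=-\frac12\sum_{d>0}\overline{\Tr^c_{d^2}(f)}q^{-d^2}+\frac12\overline{\Tr_0(f)}+\sum_{d<0}\overline{\Tr_d(f)}q^{-d}.\label{W}
\end{align}
The complementary traces $\Tr^c_{d^2}(f)$ are linear forms in the principal parts of $f$, and vanish for large $d$ (see \cite[Section 2]{CL}). If $N=1$ and $f=\sum a(n)q^n$, then $\Tr^c_{d^2}(f)=2d\sum_{n<0}a(dn)$.

All fractions below are reduced and have positive denominator. For $r=a/c$, let
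\begin{equation}\label{Ar}
A_r:=-\Tr_0(f)\,\frac{\gcd(c,4N)}{4N\sqrt c}\sum_{n\bmod c}e\Big(\frac{an^2}c\Big).
\end{equation}
The main theorem of Choi and Lim \cite[Theorem 1.1]{CL} can be written as follows. If the constant coefficients of $f$ vanish at all cusps, and if $4N\mid c$, then
\begin{equation}\label{CL}
\lim_{t\to0^+}\Big(H(f)(r+it)-\frac{A_r}{c^{3/2}t}\Big)=-\overline{L_r^{\reg}\big(W(f),\tfrac12\big)},
\end{equation}
where $L^{\reg}_r$ is the regularized $L$-function twisted by $e(nr)$ (see Section \ref{secL}).

In this paper, we remove both hypotheses, replace the limit by a full expansion, and treat the irrational points as well. The constant coefficients of $f$ enter through a unary theta series $\Theta(f)=\sum_{n\ge0}\vartheta(n)q^n$ of weight $\frac12$ and a number $\kappa_f$, which are defined in Section \ref{secBFI}. Both depend linearly on these coefficients. For $N=1$, they are $\Theta(f)=-\frac{a(0)}{4\pi}\theta$ and $\kappa_f=\frac{a(0)}{2\pi}\gamma_E$, where $\theta=\sum_{n\in\ZZ}q^{n^2}$ and $\gamma_E$ is Euler's constant. Let $L_r(\Theta(f),s)$ be the meromorphic continuation of $\sum_{n>0}\vartheta(n)e(nr)n^{-s}$.

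We call $f$ {\it degenerate} if $\Tr_d(f)=0$ for all $d<0$. In that case, $H(f)$ is just a linear combination of the series $\theta(l^2z)-1$ (Lemma \ref{degenerate}). For $N=1$, only $f=0$ is degenerate. The first theorem covers all rational points.

\begin{thm}\label{rational}
Let $N\geq1$, $f\in M_0^!(\Gamma_0(N))$, and $r=a/c\in\QQ$. As $t\to0^+$, we have
\[
H(f)(r+it)\sim S_r(r+it)+\sum_{m\ge0}\lambda_m(r)t^m,\qquad
S_r(r+it):=\frac{A_r}{c^{3/2}t}+\frac{B_r\log(c^2t)+C_r}{\sqrt{ct}},
\]
where
\[
\lambda_m(r)=\frac{(2\pi)^m}{m!}\left((-1)^mL_r'(\Theta(f),-m)-\overline{L^{\reg}_r\big(W(f),\tfrac12-m\big)}\right)-\delta_{m,0}\,\kappa_f.
\]
The constants $B_r$ and $C_r$ are given by \eqref{ABC}. They take only finitely many values, and are zero if the constant coefficients of $f$ vanish at all cusps. If $f$ is nondegenerate, then $\sum\lambda_m(r)t^m$ diverges for every $t\ne0$.
\end{thm}

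\begin{rmk}\label{branch}
The definition of $L_r^{\reg}$ involves incomplete gamma functions on their branch cut. We take the mean of the two boundary values, and \eqref{CL} has to be read in this way. A one-sided choice would change $L_r^{\reg}(W(f),\frac12)$ by $\pm\frac i2\sum_{d>0}d^{-1}\overline{\Tr^c_{d^2}(f)}e(-d^2r)$.
\end{rmk}

Allowing $\re t\ge0$, $t\neq0$, we regard $S_r$ as a function on $(\HH\cup\RR)\setminus\{r\}$. The next theorem shows that these functions also control $H(f)$ at the irrational points.

\begin{thm}\label{irrational}
Let $f\in M_0^!(\Gamma_0(N))$, and let $x$ be irrational with convergents $r_k=p_k/q_k$, $k\ge0$.
\begin{enumerate}
\item Let $0<y\le1$, and let $n$ be the largest index with $q_n^2y\le1$. Then
\[
H(f)(x+iy)=\sum_{0\le k<n}S_{r_k}(x)+S_{r_n}(x+iy)+O(y^{-1/4}),
\]
where the implied constant depends only on $f$.
\item Let $\sigma\ge\frac14$. Then $H(f)(x+iy)=O(y^{-\sigma})$ as $y\to0$ if and only if $S_{r_k}(x)=O(|x-r_k|^{-\sigma})$ as $k\to\infty$.
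\item If $f$ is nondegenerate, then there is $\epsilon_f>0$, depending only on $f$, such that
\[
\max_{1/2\le q_n^2y\le1}y^{1/4}|H(f)(x+iy)|\ge\epsilon_f\qquad\text{for all $n\ge0$}.
\]
\end{enumerate}
\end{thm}

Together, the two theorems decide at which points a radial limit exists.

\begin{cor}\label{limits}
Let $f$ be nondegenerate and $x\in\RR$. Then $H(f)(x+iy)$ has a finite limit as $y\to0^+$ if and only if $x$ is rational and $S_x=0$. If the constant coefficients of $f$ vanish at all cusps, then this limit is $-\overline{L_x^{\reg}(W(f),\frac12)}$, and the following holds.
\begin{enumerate}
\item If $\Tr_0(f)=0$, the limit exists at every rational number. At every irrational $x$,
\[
0<\limsup_{y\to0}y^{1/4}|H(f)(x+iy)|<\infty.
\]
\item If $\Tr_0(f)\ne0$, the limit exists exactly at the fractions $a/c$ with $c\equiv2\pmod4$. At every irrational $x$,
\[
\limsup_{y\to0}\frac{\log|H(f)(x+iy)|}{\log(1/y)}=1-\frac3{2\mu(x)},\qquad
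\mu(x):=\limsup_{\substack{k\to\infty\\ q_k\not\equiv2\ (4)}}\frac{-\log|x-r_k|}{\log q_k}\in[2,\infty].
\]
\end{enumerate}
\end{cor}

For example, $\Tr_0(j_1)=4$. Hence $\sum_{d>0}\Tr_d(j_1)q^d$ has a finite radial limit at a point of the unit circle precisely when this point is a root of unity of order $2\bmod4$. None of these points is covered by \eqref{CL}.

Choi and Lim also proved that the limits at all $a/c$ with $4N\mid c$ determine the traces of $f$, provided that $N$ is square-free and $f$ is invariant under the Atkin--Lehner involutions and has no constant term \cite[Theorem 1.5]{CL}. We write $Q_f(r):=\lambda_0(r)$, and prove that an arbitrarily thin set of points suffices, at every level.

\begin{thm}\label{determine}
Let $f,g\in M_0^!(\Gamma_0(N))$. Fix $r\in\QQ$ and $\Lambda>0$, and let $\mathcal R$ be any infinite set of fractions $r'=a'/c'$ with $|r'-r|\le\Lambda/c'$.
\begin{enumerate}
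\item If $f$ is nondegenerate, then $Q_f$ takes each value only finitely often on $\mathcal R$.
\item If $Q_f=Q_g$ on $\mathcal R$, then $\Tr_d(f)=\Tr_d(g)$ whenever $d$ is not a positive square. This holds for all $d$ if $f$ and $g$ have the same constant coefficient at each cusp, or if $N$ is square-free.
\end{enumerate}
The same is true for the normalization $Q_f(r')-A_{r'}/(2\sqrt{c'})$ used in \cite{CL}.
\end{thm}

No finite set has this property, since $M_0^!(\SL_2(\ZZ))$ has infinite dimension. We do not know whether every set of rational numbers that is infinite modulo $1$ has it.

\begin{rmk}
\begin{enumerate}
\item For cuspidal shadows, radial limits were related to $L$-values by Choi, Lim, and Rhoades \cite{CLR}. Expansions to all orders in that setting go back to Lawrence and Zagier \cite{LZ}; see also \cite{BR,CCFGH}, and \cite{MR} for their Borel transforms. Errors of modularity were connected with $L$-values of weakly holomorphic forms in \cite{BDE}. For $f=1$, where all traces grow polynomially, the relevant Dirichlet series were studied by Shintani \cite{Shi}; see also \cite{BK}.
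\item For holomorphic modular forms, growth at irrational points was studied by Hardy and Littlewood \cite{HL}, Jaffard \cite{Jaf}, and Pastor \cite{Pas}, and the exponent $\mu(x)$ is Jaffard's. For $H(f)$, an error of modularity accumulates at each step of the continued fraction. Summing such errors is the method applied to quantum modular forms by Bettin and Drappeau \cite{BD}.
\item We treat $\bar z$ as an independent variable in the completion of $H(f)$. Completions in two variables also appear in the work of Bringmann and Nazaroglu \cite{BN}.
\end{enumerate}
\end{rmk}

The paper proceeds as follows. Section \ref{secBFI} recalls the modularity of the traces and introduces the completion in two variables. Section \ref{secL} treats regularized $L$-functions and expansions at cusps, and Section \ref{secproof1} proves Theorem \ref{rational}. In Section \ref{secCF}, we iterate the transformation law along a continued fraction. Section \ref{secproof2} proves Theorem \ref{irrational} and Corollary \ref{limits}, and Section \ref{secproof3} proves Theorem \ref{determine}.

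\section{Modular traces and their completions}\label{secBFI}

In this section, we describe the completion of $H(f)$ at all cusps. Throughout, $f$ and $N$ are fixed, and implied constants may depend on them. We put $M=16N^2$ and $\delta=2\pi/M$. Powers and logarithms are principal, and
\[
(G|\gamma)(z):=(cz+d)^{-1/2}G(\gamma z)\qquad\text{for }\gamma=\sm a&b\\c&d\esm\in\SL_2(\ZZ).
\]

\subsection{Standard expansions}
For $\re v>0$ and $s>0$, let
\[
J_n(v):=\begin{cases}2\int_0^\infty e^{-4\pi nu}(v+u)^{-1/2}du&\text{if $n>0$},\\[2pt]
-2\int_0^ve^{4\pi n(v-u)}u^{-1/2}du&\text{if $n\le0$},\end{cases}
\qquad
E(s):=-\int_0^\infty\frac{e^{-su}\,du}{\sqrt{1+u}\,(1+\sqrt{1+u})}.
\]

\begin{dfn}
A standard expansion of a function $G$ on $\HH$ is an expansion
\[
G(z)=H_G(z)+\kappa+\vartheta(0)\log y+\sum_{n>0}\vartheta(n)E(4\pi ny)e(nz)+\sum_{n\gg-\infty}b(n)J_n(y)e(-n\bar z),
\]
where $H_G(z)=\sum_{n>0}h(n)e(nz)$, the index $n$ runs over $\frac1M\ZZ$, and all coefficients are $O(e^{\epsilon n})$ for each $\epsilon>0$. We then put
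\[
\Theta_G(z):=\sum_{n\ge0}\vartheta(n)e(nz),\quad W_G(z):=\sum_n\overline{b(n)}e(nz),\quad R^0_G(v):=\kappa+\vartheta(0)\log v-4b(0)\sqrt v.
\]
\end{dfn}

The coefficients are uniquely determined by $G$, and $R_G^0(y)$ is the zeroth Fourier coefficient of $G$. The function $G$ is holomorphic if and only if $W_G=\Theta_G=0$. From $E'(s)=s^{-1}-\sqrt{\pi/s}\,e^s\erfc(\sqrt s)$, one finds $\Delta_{1/2}G=\frac12\Theta_G$, where $\Delta_{1/2}=-y^2(\partial_x^2+\partial_y^2)+\frac i2y(\partial_x+i\partial_y)$.

\subsection{Modularity of modular traces}
Let $\rho$ be the Weil representation of $\mathrm{Mp}_2(\ZZ)$ under which the vector of theta series $\theta_h(z)=\sum_{n\equiv h\ (2N)}e(n^2z/4N)$, $h\in\ZZ/2N\ZZ$, transforms. It has finite image. We use the following theorem of Bruinier, Funke, and Imamo\=glu.

\begin{thm}\cite[Theorems 4.1 and 4.2]{BFI}\label{BFI}
Let $f\in M_0^!(\Gamma_0(N))$. There is a real analytic modular form $(F_h)_{h\bmod 2N}$ of weight $\frac12$ for $\rho$, depending linearly on $f$, with the following properties.
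\begin{enumerate}
\item Each $F_h$ has a standard expansion with frequencies in $\frac{h^2}{4N}+\ZZ$. Its coefficient $b(0)$ vanishes for $h\ne0$. Its coefficients $\kappa$ and $\vartheta(n)$ are linear forms in the constant coefficients of $f$ at the cusps.
\item The function $F(z):=\sum_hF_h(4Nz)$ transforms like $\theta$ under $\Gamma_0(4N)$, and satisfies $H_F=H(f)$ and $W_F=W(f)$.
\end{enumerate}
\end{thm}

Here, $F_h$ is the generating series of \cite{BFI} divided by $2\sqrt N$; see \cite[Section 2]{CL} for the passage to $F$. To compare the notation, observe that $J_0(y)=-4\sqrt y$ and that $J_n(y)e(-n\bar z)=n^{-1/2}\erfc(2\sqrt{\pi ny})e(-nz)$ for $n>0$. Moreover, $\frac12E(t^2)$ is the function $\mathcal F(t)$ of \cite{BFI}, with the corrections of \cite[Section 6]{AAS}, and $-E(\pi y)/4\pi$ is the function $\alpha(y)$ of \cite{AAS}.

In terms of the standard expansion of $F$, we define
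\[
\Theta(f):=\Theta_F,\qquad\kappa_f:=\kappa-\vartheta(0)(\gamma_E+\log16\pi).
\]
The values for $N=1$ in the introduction come from \cite[Theorem 1]{AAS}. Let
\[
\cS:=\{\pm F|\gamma\ :\ \gamma\in\SL_2(\ZZ)\}.
\]
This set is stable under $G\mapsto G|\gamma$.

\begin{lem}\label{family}
The set $\cS$ is finite. Each $G\in\cS$ has a standard expansion, and $\Theta_{G|\gamma}=\Theta_G|\gamma$. If the constant coefficients of $f$ vanish at all cusps, then the coefficients $\kappa$ and $\vartheta(n)$ of every $G\in\cS$ vanish. For $c>0$, the coefficient $b(0)$ of $F|\gamma$ is $-A_{a/c}/(2\sqrt{2i})$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{family}]
Let $D=\gcd(c,4N)$, and write $\sm4N&0\\0&1\esm\gamma=\gamma'\sm D&l\\0&4N/D\esm$ with $\gamma'\in\SL_2(\ZZ)$ and $0\le l<4N/D$. Then
\begin{equation}\label{othercusp}
(F|\gamma)(z)=\sum_h\varepsilon_hF_h\Big(\frac{D^2z+Dl}{4N}\Big).
\end{equation}
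The numbers $\varepsilon_h$ depend only on $\gamma$ and $\rho$, and take finitely many values. Since $J_n(\lambda v)=\sqrt\lambda J_{\lambda n}(v)$ for $\lambda>0$, and since $\Delta_{1/2}$ commutes with $|\gamma$, all assertions but the last follow.

By \eqref{othercusp}, the coefficient $b(0)$ of $F|\gamma$ is $\frac12\Tr_0(f)\varepsilon_0D/4N$. Formula \eqref{othercusp} also holds for $\theta$ and $\theta_h$, so $\varepsilon_0$ is the constant term of $\theta|\gamma$. Thus $\theta(\frac ac+it)\sim\varepsilon_0(i/ct)^{1/2}$ as $t\to0^+$. Splitting the sum for $\theta$ into classes modulo $c$ gives $\varepsilon_0=(2ic)^{-1/2}\sum_{n\bmod c}e(an^2/c)$.
\end{proof}

In particular, each $\Theta_G$ is a holomorphic modular form of weight $\frac12$, and hence $\Theta_G(z)\ll1+y^{-1/2}$. The following lemma applies to $\Theta(f)$, and also to $F$ if $F$ is holomorphic.

\begin{lem}\label{SS}
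Let $g$ be a holomorphic modular form of weight $\frac12$ on $\Gamma_0(4N)$ with the multiplier of $\theta$. Suppose that its $n$th coefficient vanishes unless $n$ is a square modulo $4N$. Then $g$ is a linear combination of the $\theta(l^2z)$ with $l^2\mid N$. If $g$ is a cusp form, then $g=0$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{SS}]
Let $\chi_t$ be the primitive character of $\QQ(\sqrt t)$, and let $D_t$ be its conductor. By Serre and Stark \cite[Theorems A and B]{SS}, the series $\sum_{n\in\ZZ}\chi_t(n)q^{tn^2}$ with $tD_t^2\mid N$ form a basis of the space of all forms of this weight, level, and multiplier. The cusp forms are spanned by some of the series with non-square $t$.

Suppose that a non-square $t$ occurs in $g$, and take the least one. Then the coefficient of $q^t$ in $g$ is nonzero. Some prime $p$ divides $t$ to an odd power. As $p\mid D_t$, we have $p^2t\mid N$. So $t$ is not a square modulo $4N$, a contradiction. Both assertions follow.
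\end{proof}

\subsection{The completion in two variables}
Let $G\in\cS$, $\im z\ge0$, $\im w<0$, and $v=(z-w)/2i$. We define
\begin{equation}\label{R}
R_G(z,w):=\kappa+\vartheta(0)\log v+\sum_nb(n)e(-nw)J_n(v)-\int_z^{z+i\infty}(\Theta_G(\tau)-\vartheta(0))K(\tau,z,w)\,d\tau,
\end{equation}
where
\[
K(\tau,z,w):=\frac1{\sqrt{\tau-w}\,(\sqrt{\tau-w}+\sqrt{z-w})}.
\]
This function is holomorphic in $(z,w)$ for $z\in\HH$. It is continuous up to $\im z=0$, by the bound for $\Theta_G$.

The substitution $\tau=z+2iyu$ shows that $G(z)=H_G(z)+R_G(z,\bar z)$. A holomorphic function of $(z,w)$ which vanishes for $w=\bar z$ is zero. Therefore,
\begin{equation}\label{twovar}
H_G(\gamma z)+R_G(\gamma z,\gamma w)=(cz+d)^{1/2}\big(H_{G|\gamma}(z)+R_{G|\gamma}(z,w)\big)
\end{equation}
for all $z\in\HH$ and $\im w<0$. We will let $z$ approach the real line while $w$ stays fixed. The growth of the traces of singular moduli $b(n)$ is then harmless.

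\begin{lem}\label{estimate}
\begin{enumerate}
\item Let $L\ge0$. Uniformly for $|n|\ge1/M$, $\re v>0$, and $|v|\ge\frac14$, we have
\[
J_n(v)=2\sum_{0\le l<L}\frac{(-1)^l(\frac12)_l}{(4\pi n)^{l+1}}v^{-l-1/2}+\epsilon_n(v)+O_L(|v|^{-L-1/2}).
\]
Here, $\epsilon_n=0$ for $n>0$, and $\epsilon_n(v)=\mp i|n|^{-1/2}e^{4\pi nv}$ for $n<0$ and $\pm\im v\ge0$.
\item Uniformly for $G\in\cS$, $\im w=-1$, and $\im z\ge0$, we have
\[
R_G(z,w)=R_G^0(v)+O\big(|v|^{-1/2}+e^{-\delta\im z}\big).
\]
If $\Theta_G=0$, then $R_G(z,w)$ is holomorphic and satisfies this estimate for $\im z>-\frac12$.
\end{enumerate}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{estimate}]
(1) Put $\nu=\sqrt n$ if $n>0$, and $\nu=\mp i\sqrt{|n|}$ if $n<0$. Then $\zeta=2\nu\sqrt{\pi v}$ satisfies $|\arg\zeta|\le\pi/2$, and $J_n(v)=\nu^{-1}e^{\zeta^2}\erfc(\zeta)+\epsilon_n(v)$. Now use the expansion $\sqrt\pi e^{\zeta^2}\erfc(\zeta)\sim\sum_l(-1)^l(\frac12)_l\zeta^{-2l-1}$ from \cite[7.1.23]{AS}.

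(2) Apply (1) with $L=0$ to the terms $n\neq0$ of the sum in \eqref{R}. In the integral, $|K(\tau,z,w)|\le|\tau-w|^{-1}\le|2v|^{-1}$.
\end{proof}

\section{Regularized $L$-functions}\label{secL}

In this section, we expand $H_G$ at a rational number and use the result to define the $L$-function of $W_G$.

\subsection{Regularized integrals}
For $\xi\in\RR$ and $U>0$, let
\begin{equation}\label{reg}
\int^{\reg}_{[U,\infty]}e^{-\xi u}u^{s-1}du:=\Gamma(s)\xi^{-s}-\sum_{l\ge0}\frac{(-\xi)^lU^{s+l}}{l!\,(s+l)},
\end{equation}
where $\xi^{-s}$ stands for $0$ if $\xi=0$, and for $|\xi|^{-s}\cos\pi s$ if $\xi<0$. For $\xi>0$, this is the convergent integral $\xi^{-s}\Gamma(s,\xi U)$. For $\xi<0$, it is the mean of the two continuations of this function in $\xi$. So, for $\xi\ne0$, it is entire in $s$, and
\begin{equation}\label{regint}
\int^{\reg}_{[U,\infty]}e^{-\xi u}u^mdu=m!\,e^{-\xi U}\sum_{l=0}^m\frac{U^{m-l}}{(m-l)!\,\xi^{l+1}}\qquad(m=0,1,\dots).
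\end{equation}

Suppose that, for every $L$, a function $\phi$ is a finite linear combination of functions $u^\alpha e^{-\xi u}$ up to $O(u^{-L})$ as $u\to\infty$. We then define $\int^{\reg}_{[U,\infty]}\phi(u)u^{s-1}du$ by linearity, as a meromorphic function of $s$. Integrals over $[0,U]$ are defined through $u\mapsto1/u$. These definitions are compatible with dilations of $u$, and differentiation in $U$ follows the usual rule. Hence the sum of the integrals over $[0,U]$ and $[U,\infty]$ is independent of $U$. Whenever both are defined, we put
\begin{equation}\label{Ldef}
L_r^{\reg}(g,s):=\frac{(2\pi)^s}{\Gamma(s)}\int^{\reg}_{[0,\infty]}g(r+iu)u^{s-1}du.
\end{equation}
If $g$ is a weakly holomorphic modular form, then $U=1$ gives the series of \cite{CL}, with the convention of Remark \ref{branch}.

\subsection{Expansion at a rational number}\label{setup}
Fix $G\in\cS$ and $\gamma=\sm a&b\\c&d\esm\in\SL_2(\ZZ)$ with $c>0$, and let $r=a/c$. We mark the coefficients of $G^*:=G|\gamma$ by a star, and put
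\[
\phi(\sigma):=\sum_nb(n)e(-nr)e^{-2\pi n\sigma},\quad
\phi^*(\sigma):=\sum_nb^*(n)e\Big(\frac{nd}c\Big)e^{-2\pi n\sigma},\quad
\psi(\sigma):=\Theta_G(r+i\sigma).
\]
Thus $\phi(\sigma)=\overline{W_G(r+i\sigma)}$ for $\sigma>0$. By a sector we mean a region $|\arg\sigma|\le\frac\pi2-\epsilon$. With $\psi_0:=(i/c)^{1/2}\vartheta^*(0)$, the function $\psi(\sigma)-\psi_0\sigma^{-1/2}$ is exponentially small as $\sigma\to0$ in a sector, since $\Theta_G|\gamma=\Theta_{G^*}$.

For $u>0$ and $|t|<u$, let
\[
\cK(\sigma):=\frac1{\sqrt{\sigma+u}\,(\sqrt{\sigma+u}+\sqrt{t+u})}=\frac1{\sigma-t}\Big(1-\frac{\sqrt{t+u}}{\sqrt{\sigma+u}}\Big).
\]
A primitive of $\cK(\sigma)$ is $2\log(\sqrt{\sigma+u}+\sqrt{t+u})$. For $t>0$, a primitive of $\sigma^{-1/2}\cK(\sigma)$ is
$\frac2{\sqrt t}\log\frac{\sqrt{t(\sigma+u)}+\sqrt{\sigma(t+u)}}{\sqrt t+\sqrt\sigma}$. By analytic continuation in $t$, we get
\begin{equation}\label{logint}
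\int_0^t\sigma^{-1/2}\cK(\sigma)d\sigma=t^{-1/2}\log(1+t/u).
\end{equation}
Finally, we define a holomorphic function on $|t|<u$ by
\begin{equation}\label{T}
T(t,u)=\sum_{m\ge0}T_m(u)t^m:=\vartheta(0)\log\frac{(\sqrt u+\sqrt{t+u})^2}8-\int_0^\infty(\psi(\sigma)-\vartheta(0))\cK(\sigma)d\sigma.
\end{equation}

\begin{thm}\label{expansion}
As $t\to0$ in a sector, we have
\[
H_G(r+it)\sim\Big(\frac i{ct}\Big)^{1/2}R^0_{G^*}\Big(\frac1{2c^2t}\Big)+\sum_{m\ge0}\lambda_mt^m.
\]
For every $u>0$, the coefficients are given, with $u^*=1/(c^2u)$, by
\begin{equation}\label{lambda}
\begin{split}
\lambda_m={}&\sqrt2\binom{-1/2}m\left(\sqrt{ic}\,c^{2m}\int^{\reg}_{[u^*,\infty]}\phi^*(\sigma)\sigma^md\sigma-\int^{\reg}_{[u,\infty]}\phi(\sigma)\sigma^{-m-1/2}d\sigma\right)\\
&-T_m(u)-\delta_{m,0}\,\kappa.
\end{split}
\end{equation}
\end{thm}

\begin{proof}[\bf Proof of Theorem \ref{expansion}]
Let $z=r+it$ and $w=r-iu$. Their images under $\gamma^{-1}$ are $z^*=-\frac dc+\frac i{c^2t}$ and $w^*=-\frac dc-iu^*$, and $v^*:=(z^*-w^*)/2i=(1+t/u)/(2c^2t)$. By \eqref{twovar},
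\begin{equation}\label{key}
H_G(z)=\Big(\frac i{ct}\Big)^{1/2}\big(H_{G^*}(z^*)+R_{G^*}(z^*,w^*)\big)-R_G(z,w).
\end{equation}

We begin with the last term. Put $\tau=r+i\sigma$ in \eqref{R}, and write $\int_t^\infty=\int_0^\infty-\int_0^t$. This gives
\begin{equation}\label{RG}
R_G(z,w)=P(t)+\kappa+T(t,u)+\int_0^t\psi(\sigma)\cK(\sigma)d\sigma,
\end{equation}
where $P(t)=\sum_nb(n)e(-nw)J_n(\frac{t+u}2)$ is holomorphic for $|t|<u$. We have
\[
e^{-2\pi nu}J_n\Big(\frac{t+u}2\Big)=
\begin{cases}\sqrt2\int_u^\infty e^{-2\pi n\sigma}(t+\sigma)^{-1/2}d\sigma&\text{if $n>0$},\\[2pt]
-\sqrt2\int_{-t}^ue^{-2\pi n\sigma}(t+\sigma)^{-1/2}d\sigma&\text{if $n\le0$}.\end{cases}
\]
In the second case, we expand the exponential. The integral $\int_{-t}^u\sigma^l(t+\sigma)^{-1/2}d\sigma$ is homogeneous of degree $l+\frac12$ in $(t,u)$. Differentiating in $u$, we see that its coefficient of $t^m$ is $\binom{-1/2}mu^{l+1/2-m}/(l+\frac12-m)$. This agrees with \eqref{reg}, because $\cos\pi s=0$ at $s=\frac12-m$. So the coefficient of $t^m$ in $P(t)$ is $\sqrt2\binom{-1/2}m\int^{\reg}_{[u,\infty]}\phi(\sigma)\sigma^{-m-1/2}d\sigma$. By \eqref{logint}, the integral in \eqref{RG} is $\psi_0t^{-1/2}\log(1+t/u)$ up to an exponentially small error.

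Now consider the starred terms in \eqref{key}. The function $H_{G^*}(z^*)$, the integral in $R_{G^*}(z^*,w^*)$, and the finitely many terms $b^*(n)\epsilon_n(v^*)$ are exponentially small. Next,
\[
\Big(\frac i{ct}\Big)^{1/2}\big(\kappa^*+\vartheta^*(0)\log v^*\big)=\Big(\frac i{ct}\Big)^{1/2}\Big(\kappa^*+\vartheta^*(0)\log\frac1{2c^2t}\Big)+\psi_0t^{-1/2}\log(1+t/u),
\]
and the last summand cancels the one coming from \eqref{RG}.

By Lemma \ref{estimate} (1), the terms $b^*(n)$ with $n\ne0$ contribute the asymptotic series
\begin{equation}\label{divergent}
\sqrt{2ic}\sum_{l\ge0}(\tfrac12)_l\,\beta_l\,\frac{(-c^2t)^l}{(1+t/u)^{l+1/2}},\qquad\beta_l:=\sum_{n\ne0}\frac{b^*(n)e(-nw^*)}{(2\pi n)^{l+1}}.
\end{equation}
Since $(\frac12)_l(l+\frac12)_{m-l}=(\frac12)_m$, its coefficient of $t^m$ is
\[
\sqrt{2ic}\,c^{2m}\binom{-1/2}m\,m!\sum_{l=0}^m\frac{(u^*)^{m-l}}{(m-l)!}\beta_l.
\]
The term $b^*(0)$ contributes
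\[
-2\sqrt{2ic}\,b^*(0)\frac{\sqrt{1+t/u}}{c^2t}=-\sqrt{2ic}\,b^*(0)\bigg(\frac2{c^2t}+\sum_{m\ge0}\binom{-1/2}m\frac{(u^*)^{m+1}}{m+1}(c^2t)^m\bigg).
\]
The pole completes the singular part in the theorem. By \eqref{reg} and \eqref{regint}, the two coefficients of $t^m$ add up to the term with $\phi^*$ in \eqref{lambda}.
\end{proof}

\subsection{Properties of the regularized $L$-function}
The left hand side of \eqref{lambda} is independent of $u$. From \eqref{T}, we find $T_0'(u)=\frac1{2\sqrt u}\int_0^\infty\psi(\sigma)(\sigma+u)^{-3/2}d\sigma$. Differentiating \eqref{lambda} for $m=0$ therefore gives
\begin{equation}\label{shadow}
\phi(u)=-\frac{\sqrt i}{(cu)^{3/2}}\,\phi^*\Big(\frac1{c^2u}\Big)+I(u),\qquad I(u):=\frac1{2\sqrt2}\int_0^\infty\frac{\psi(\sigma)\,d\sigma}{(\sigma+u)^{3/2}}.
\end{equation}
By analytic continuation, this holds for $\re u>0$.

The part $\psi_0\sigma^{-1/2}$ of $\psi$ contributes a multiple of $1/u$ to $I(u)$, and the rest contributes a smooth function on $[0,\infty)$. So $I(u)$ has an asymptotic expansion in integral powers of $u$ as $u\to0^+$. It follows from \eqref{shadow} that \eqref{Ldef} is defined for $g=W_G$, although $W_G$ need not be modular. The integral in \eqref{Ldef} has poles at most at $s=\frac32$ and at integers.

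The following lemma shows that the expansion at a single point detects whether $f$ is degenerate.

\begin{lem}\label{degenerate}
The following are equivalent.
\begin{enumerate}
\item The function $f$ is degenerate.
\item The function $F$ is holomorphic.
\item For some $G\in\cS$ and $r\in\QQ$, the series $\sum\lambda_mt^m$ in Theorem \ref{expansion} has positive radius of convergence.
\end{enumerate}
In this case, $W(f)=\Theta(f)=0$, and $F=H(f)+\kappa_f$ is a linear combination of the $\theta(l^2z)$ with $l^2\mid N$. If moreover the constant coefficients of $f$ vanish at all cusps, then $F=0$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{degenerate}]
We first claim that $G\in\cS$ is holomorphic, and hence so is $F$, if $W_G$ is a finite sum. For $\re u>0$, we have $I(u)\ll|u|^{-1}+|u|^{-1/2}$, and $\phi$ is bounded near $0$. So \eqref{shadow} shows that $\phi^*(u)\to0$ as $|u|\to\infty$ in the right half plane. As $\phi^*$ has period $iM$, it vanishes. Then $\phi=I$ tends to $0$ at infinity, and vanishes for the same reason. Finally, $I$ is a nonzero multiple of the Laplace transform of $s^{1/2}\int_0^\infty\psi(\sigma)e^{-s\sigma}d\sigma$. Thus $I=0$ implies $\psi=0$. This proves the claim, and with it the equivalence of (1) and (2).

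If (2) holds, then $\lambda_m=0$ for $m\ge1$, which gives (3). Conversely, assume (3). All contributions to $\sum\lambda_mt^m$ other than \eqref{divergent} converge near $0$, so \eqref{divergent} is a convergent power series in $t$. The change of variable $X=-c^2t/(1+t/u)$ shows that $\sum(\frac12)_l\beta_lX^l$ has positive radius of convergence. Hence
\[
\sum_{l\ge0}\beta_lX^l=\sum_{n\ne0}\frac{b^*(n)e(-nw^*)}{2\pi n-X}
\]
is entire. Therefore $b^*(n)=0$ for $n\ne0$, and the claim applied to $G^*$ gives (2). The remaining assertions follow from Lemmas \ref{family} and \ref{SS}.
\end{proof}

For $N=1$, the equations $W(f)=\Theta(f)=0$ force the principal part and the constant term of $f$ to vanish, so that $f=0$.

\section{Proof of Theorem \ref{rational}}\label{secproof1}

It remains to identify the coefficients \eqref{lambda}. We do this by letting $u$ tend to $0$.

\begin{proof}[\bf Proof of Theorem \ref{rational}]
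Apply Theorem \ref{expansion} to $G=F$. The singular part is $S_r(r+it)$, with
\begin{equation}\label{ABC}
A_r=-2\sqrt{2i}\,b^*(0),\qquad B_r=-\sqrt i\,\vartheta^*(0),\qquad C_r=\sqrt i\,(\kappa^*-\vartheta^*(0)\log2).
\end{equation}
Lemma \ref{family} gives the assertions on these constants, and Lemma \ref{degenerate} gives the divergence.

We call a function of $u$ {\it odd} if it has an asymptotic expansion in odd powers of $\sqrt u$ as $u\to0^+$. By \eqref{shadow} and the substitution $\sigma\mapsto1/(c^2\sigma)$, the expression in large parentheses in \eqref{lambda} equals
\[
-\int^{\reg}_{[0,\infty]}\phi(\sigma)\sigma^{-m-1/2}d\sigma+\int^{\reg}_{[0,u]}I(\sigma)\sigma^{-m-1/2}d\sigma.
\]
The second integral is odd. Since $\binom{-1/2}m\Gamma(\frac12-m)=\sqrt\pi/m!$, we obtain
\begin{equation}\label{lambda2}
\lambda_m=-\frac{(2\pi)^m}{m!}\overline{L_r^{\reg}\big(W(f),\tfrac12-m\big)}-\delta_{m,0}\,\kappa-T_m(u)+(\text{odd}).
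\end{equation}

Let $\psi_1(\sigma):=\psi(\sigma)-\psi_0\sigma^{-1/2}-\vartheta(0)\mathbf 1_{\sigma>1}$. This function is exponentially small at $0$ and is $O(\sigma^{-1/2})$ at infinity. We can rewrite \eqref{T} as
\[
T(t,u)=\vartheta(0)\log\frac{1-t}8+\vartheta(0)\log\frac{\sqrt{1+u}+\sqrt{t+u}}{\sqrt{1+u}-\sqrt{t+u}}-\psi_0\int_0^\infty\frac{\cK(\sigma)}{\sqrt\sigma}d\sigma-\int_0^\infty\psi_1(\sigma)\cK(\sigma)d\sigma.
\]
The second term is a series in odd powers of $\sqrt{(t+u)/(1+u)}$, and the third is homogeneous of degree $-\frac12$ in $(t,u)$. So their coefficients of $t^m$ are odd. The coefficient of $t^m$ in $\cK(\sigma)$ is
\[
\sigma^{-m-1}-\sum_{l=0}^m\binom{1/2}l\,u^{1/2-l}\,\sigma^{l-m-1}(\sigma+u)^{-1/2},
\]
and $\int_0^\infty\psi_1(\sigma)\sigma^{l-m-1}(\sigma+u)^{-1/2}d\sigma$ is smooth in $u\ge0$. Consequently,
\[
-T_m(u)=(\text{odd})+\int_0^\infty\psi_1(\sigma)\sigma^{-m-1}d\sigma+\vartheta(0)\cdot\begin{cases}\log8&\text{if $m=0$},\\1/m&\text{if $m\ge1$}.\end{cases}
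\]

On the other hand, splitting the Mellin transform of $\psi-\vartheta(0)$ at $\sigma=1$ gives
\[
(2\pi)^{-s}\Gamma(s)L_r(\Theta(f),s)=\int_0^\infty\psi_1(\sigma)\sigma^{s-1}d\sigma-\frac{\vartheta(0)}s\qquad(\re s<\tfrac12).
\]
Comparing Laurent expansions at $s=-m$, we conclude that
\[
-T_m(u)=\frac{(-2\pi)^m}{m!}L_r'(\Theta(f),-m)+\delta_{m,0}\,\vartheta(0)(\gamma_E+\log16\pi)+(\text{odd}).
\]
Insert this in \eqref{lambda2}. As a constant odd function is zero, the formula for $\lambda_m(r)$ follows.
\end{proof}

\section{The transformation law along a continued fraction}\label{secCF}

Let $x$ be irrational with convergents $r_k=p_k/q_k$, and put $p_{-1}=1$, $q_{-1}=0$. We use the standard inequalities
\begin{equation}\label{CF}
\frac1{2q_{k+1}}<|q_kx-p_k|<\frac1{q_{k+1}},\qquad|q_kr_n-p_k|\ge\frac1{2q_{k+1}}\quad(0\le k<n).
\end{equation}
Since $q_{k+2}\ge2q_k$, we also have $\sum_{k\le n}q_k^s\ll_sq_n^s$ for $s>0$.

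Let $\gamma_{-1}$ be the identity matrix. For $k\ge0$, let
\[
\gamma_k:=\begin{pmatrix}p_k&(-1)^{k-1}p_{k-1}\\q_k&d_k\end{pmatrix}\in\SL_2(\ZZ),\qquad d_k:=(-1)^{k-1}q_{k-1}.
\]
Then $\gamma_{k-1}^{-1}\gamma_k$ acts by $\tau\mapsto m_k-1/\tau$ for some integer $m_k$. For $z\in\HH$, put
\[
G_k:=F|\gamma_k,\qquad z_k:=\gamma_k^{-1}z,\qquad\alpha_k:=\Big(\frac1{p_k-q_kz}\Big)^{1/2}.
\]
By \eqref{twovar}, the value of $H_F(z)+R_F(z,w)$ at $w=\gamma_k(-i)$ is
\[
\alpha_{k-1}\big(H_{G_{k-1}}(z_{k-1})+R_{G_{k-1}}(z_{k-1},m_k-i)\big)=\alpha_k\big(H_{G_k}(z_k)+R_{G_k}(z_k,-i)\big).
\]
Summing over $k$, we obtain
\begin{equation}\label{telescope}
H(f)(z)-\alpha_nH_{G_n}(z_n)=\sum_{k=0}^n\big(\alpha_kR_{G_k}(z_k,-i)-\alpha_{k-1}R_{G_{k-1}}(z_{k-1},m_k-i)\big).
\end{equation}
The following lemma evaluates this sum, uniformly in $x$ and $n$.

\begin{lem}\label{iterate}
Let $\Lambda\ge1$, $n\ge0$, and $z\in\HH$. Suppose that
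\[
|z-x|\le\frac\Lambda{q_n^2}\qquad\text{and}\qquad|q_kz-p_k|\ge\frac1{\Lambda q_{k+1}}\quad(0\le k<n).
\]
Then
\[
H(f)(z)-\alpha_nH_{G_n}(z_n)=\sum_{0\le k<n}S_{r_k}(x)+S_{r_n}(z)+O_\Lambda\big(q_n^{1/2}+|\alpha_n|e^{-\delta\im z_n}\big).
\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{iterate}]
Let $0\le k\le n$. The hypotheses and \eqref{CF} give $|\alpha_{k-1}|\ll q_k^{1/2}$ and $|q_kz-p_k|\le(\Lambda+1)/q_k$. Hence
\[
|z_{k-1}-m_k|=\frac1{|z_k|}=\frac{|q_kz-p_k|}{|q_{k-1}z-p_{k-1}|}\ll1.
\]
By Lemma \ref{estimate} (2), we get $\alpha_{k-1}R_{G_{k-1}}(z_{k-1},m_k-i)\ll q_k^{1/2}$.

Let $v=(z_k+i)/2i$ and $v_0=(z_k+d_k/q_k)/2i$. By Theorem \ref{expansion}, $S_{r_k}(z)=\alpha_kR^0_{G_k}(v_0)$. Both $v$ and $v_0$ lie in the right half plane, and
\[
|v-v_0|\le1,\qquad|v|\ge\tfrac12,\qquad|v_0|=\frac{|\alpha_k|^2}{2q_k}\gg1.
\]
So $|v|\asymp|v_0|$ and $R^0_{G_k}(v)-R^0_{G_k}(v_0)\ll|v_0|^{-1/2}$. Lemma \ref{estimate} (2) now gives
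\[
\alpha_kR_{G_k}(z_k,-i)=S_{r_k}(z)+O\big(q_k^{1/2}+|\alpha_k|e^{-\delta\im z_k}\big).
\]
For $k<n$, the error is $O(q_{k+1}^{1/2})$.

It remains to replace $S_{r_k}(z)$ by $S_{r_k}(x)$ for $k<n$. Both $z$ and $x$ have distance $\gg1/(q_kq_{k+1})$ from $r_k$. We join them by the segment, with a detour along a circle about $r_k$ if necessary. This path lies in $\HH\cup\RR$ and has length $\ll q_n^{-2}$. Its points $\zeta$ satisfy $(q_kq_{k+1})^{-1}\ll|\zeta-r_k|\ll q_k^{-2}$, so that
\[
S_{r_k}'(\zeta)\ll q_k^{-3/2}|\zeta-r_k|^{-2}\ll q_k^{1/2}q_{k+1}^2.
\]
Hence $S_{r_k}(z)-S_{r_k}(x)\ll q_k^{1/2}$. Summing all errors over $k$ proves the lemma.
\end{proof}

\section{Proofs of Theorem \ref{irrational} and Corollary \ref{limits}}\label{secproof2}

Parts (1) and (2) of the theorem follow from Lemma \ref{iterate}. For the lower bound, we combine a compactness argument with the divergence proved in Lemma \ref{degenerate}.

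\begin{proof}[\bf Proof of Theorem \ref{irrational}]
(1) Lemma \ref{iterate} applies to $z=x+iy$ with $\Lambda=2$. By the choice of $n$, we have $|q_nz-p_n|^2\le q_{n+1}^{-2}+q_n^2y^2\le2y$. So $Y:=\im z_n=y/|q_nz-p_n|^2$ is at least $\frac12$. Therefore $H_{G_n}(z_n)\ll e^{-\delta Y}$, and
\[
|\alpha_n|e^{-\delta Y}=y^{-1/4}Y^{1/4}e^{-\delta Y}\ll y^{-1/4}.
\]
Since $q_n^{1/2}\le y^{-1/4}$, the formula follows.

(2) Put $y_k=|x-r_k|$, $X_k=1/(q_k^2y_k)>1$, and
\[
\omega_k(X):=1+|A_{r_k}|X+|B_{r_k}|\sqrt X\log X+|C_{r_k}|\sqrt X.
\]
There are finitely many triples $(A_r,B_r,C_r)$, and for large $X_k$ the first nonzero entry gives the dominant term. Thus
\begin{equation}\label{size}
\sqrt{q_k}+|S_{r_k}(x)|\asymp\sqrt{q_k}\,\omega_k(X_k)\asymp\sqrt{q_k}+|S_{r_k}(x+iy_k)-S_{r_k}(x+2iy_k)|.
\end{equation}
Note also that $\sqrt{q_k}\le y_k^{-1/4}\le y_k^{-\sigma}$.

Suppose that $H(f)(x+iy)\ll y^{-\sigma}$. If $X_k<4$, then $S_{r_k}(x)\ll\sqrt{q_k}$. If $X_k\ge4$, then \eqref{CF} shows that the index $n$ in (1) equals $k$ for both $y=y_k$ and $y=2y_k$. Subtracting these two instances of (1) and using \eqref{size}, we get $S_{r_k}(x)\ll y_k^{-\sigma}$.

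Conversely, suppose that $S_{r_k}(x)\ll y_k^{-\sigma}$. Then the sum over $k<n$ in (1) is $\ll\sum_{k<n}q_{k+1}^{2\sigma}\ll y^{-\sigma}$. Let $X=\min(X_n,1/(q_n^2y))\ge1$, so that $S_{r_n}(x+iy)\ll\sqrt{q_n}\,\omega_n(X)$. Each summand of $X^{-\sigma}\omega_n(X)$ is bounded or increasing on $[1,\infty)$. Hence, by \eqref{size},
\[
y^\sigma|S_{r_n}(x+iy)|\ll q_n^{1/2-2\sigma}X^{-\sigma}\omega_n(X)\ll1+y_n^\sigma\sqrt{q_n}\,\omega_n(X_n)\ll1.
\]

(3) Suppose, to the contrary, that there is a sequence of pairs $(x,n)$ along which the maximum tends to $0$. Write $z=r_n+\eta/q_n^2$, where $\eta$ lies in the connected open set
\[
\Omega:=\{\eta\in\HH:\tfrac18<|\eta|<\tfrac14\}\cup\{\eta\in\HH:\tfrac18<|\eta|<2,\ \im\eta>\tfrac13|\eta|\}.
\]
Let $k<n$. If $|\eta|q_k/q_n^2\le1/(4q_{k+1})$, which holds whenever $|\eta|<\frac14$, then $|q_kz-p_k|\ge1/(4q_{k+1})$ by \eqref{CF}. Otherwise, $|q_kz-p_k|\ge q_k\im z\ge1/(12q_{k+1})$. So Lemma \ref{iterate} applies with $\Lambda=12$.

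We have $\alpha_n=q_n^{1/2}(-1/\eta)^{1/2}$ and $z_n=-1/\eta-d_n/q_n$. The lemma shows that
\[
\Psi(\eta):=q_n^{-1/2}H(f)\Big(r_n+\frac\eta{q_n^2}\Big)-\Big(-\frac1\eta\Big)^{1/2}H_{G_n}\Big(-\frac1\eta-\frac{d_n}{q_n}\Big)
\]
differs on $\Omega$ by $O(1)$ from the constant $q_n^{-1/2}\sum_{k<n}S_{r_k}(x)$. The points in the maximum correspond to the segment $\xi+i[\frac12,1]$, where $\xi=q_n^2(x-r_n)$. This segment lies in the compact subset $[-1,1]+i[\frac12,1]$ of $\Omega$. On it, the first term of $\Psi$ tends to $0$ and the second is bounded. Hence the functions $\Psi$ are uniformly bounded on $\Omega$.

We pass to a subsequence along which $G_n=G$ is fixed, $d_n/q_n\to\beta$, $\xi\to\xi_0$, and, by Montel's theorem, $\Psi\to\Psi_\infty$ locally uniformly. Then
\begin{equation}\label{blowup}
\Psi_\infty(\eta)=-(-1/\eta)^{1/2}H_G(-1/\eta-\beta)
\end{equation}
on $\xi_0+i[\frac12,1]$, and hence on $\Omega$. In particular, $H_G$ is bounded on $\{\zeta\in\HH:4<|\zeta+\beta|<8\}$.

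By Theorem \ref{expansion}, it follows that $R^0_{G|\gamma}=0$ whenever $\gamma\infty\in(4-\beta,8-\beta)$. Thus $R^0_{F|\gamma}=0$ whenever $\gamma\infty$ lies in a certain open interval. The vanishing of $R^0_{F|\gamma}$ depends only on the $\Gamma_0(4N)$-orbit of $\gamma\infty$, and every such orbit is dense. So $R^0_{G'}=0$ for all $G'\in\cS$. Then $\Theta(f)$ is a cusp form, and it vanishes by Lemma \ref{SS}. By Lemma \ref{estimate} (2), all the functions $R_{G'}(\zeta,w)$ with $\im w=-1$ are now holomorphic and uniformly bounded for $\im\zeta>-\frac12$.

Let $\eta$ lie in the disc $|\eta-\frac3{16}|<\frac1{128}$. As above, $|q_kz-p_k|\ge1/(4q_{k+1})$ for $k<n$, and also $|q_nz-p_n|\ge1/(8q_n)$. Hence
\[
|\im z_k|\le64|\im\eta|<\tfrac12\quad(-1\le k\le n),\qquad\sum_{k=-1}^n|\alpha_k|\ll q_n^{1/2},
\]
where the $\alpha_k$ are continued analytically to the disc. So \eqref{telescope} extends the functions $\Psi$ to uniformly bounded holomorphic functions on this disc. By Montel's theorem, $\Psi_\infty$ extends to it as well.

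By \eqref{blowup}, $H_G$ therefore continues holomorphically across a real interval. Its expansion at a rational point of this interval converges. Lemma \ref{degenerate} shows that $f$ is degenerate, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{limits}]
The first assertion follows from Theorem \ref{rational} and Theorem \ref{irrational} (3). Suppose that the constant coefficients vanish. Then $\Theta(f)$, $\kappa_f$, $B_r$, and $C_r$ are zero, which gives the value of the limit. If $\Tr_0(f)=0$, then all $S_r$ vanish, and (1) follows from Theorem \ref{irrational} (1) and (3).

Let $\Tr_0(f)\ne0$. The Gauss sum in \eqref{Ar} is zero if $c\equiv2\pmod4$, and has modulus $\sqrt c$ or $\sqrt{2c}$ otherwise. So $S_{r_k}=0$ if $q_k\equiv2\pmod4$, and $|S_{r_k}(x)|\asymp q_k^{-3/2}|x-r_k|^{-1}$ otherwise. The second case occurs infinitely often, as $q_k$ and $q_{k+1}$ are coprime. Now apply Theorem \ref{irrational} (2) and (3).
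\end{proof}

\section{Proof of Theorem \ref{determine}}\label{secproof3}

We show that the values of $Q_f$ on $\mathcal R$ recover the whole series $\sum\lambda_m(r)t^m$.

\begin{proof}[\bf Proof of Theorem \ref{determine}]
(1) Suppose that $Q_f$ is constant on a sequence of distinct points $r'=r+h$ of $\mathcal R$. Then $h\to0$. We use the notation of Section \ref{setup} with $G=F$ and $u=1$. The number
\[
\xi:=\gamma^{-1}r'=-\frac dc-\frac1{c^2h}
\]
has denominator $cc'|h|\le c\Lambda$. After passing to a subsequence, we may assume that the sign of $h$, the class of $\xi$ modulo $M$, and $A_{r'}$ are fixed.

We call a sequence {\it negligible} if it has an asymptotic expansion in the functions $|h|^{-1/2}\log|h|$ and $|h|^{l-1/2}$, $l\ge0$. For example, $A_{r'}/\sqrt{c'}$ is a constant multiple of $|h|^{1/2}$, so the argument below covers both normalizations.

For fixed $r'$, let $z=r'+iy$ with $y\to0^+$ in \eqref{key}. Then $z^*\to\xi$ nontangentially, and $z^*-\xi=iy/((a-cz)(a-cr'))$. We apply Theorem \ref{expansion} to $H_F$ at $r'$ and to $H_{G^*}$ at $\xi$, and compare the constant terms in $y$. The expansion of $H_{G^*}$ at $\xi$ is the same along the sequence. Multiplied by $(a-cz)^{-1/2}$, its constant term contributes a fixed multiple of $|h|^{-1/2}$, and its pole a fixed multiple of $|h|^{1/2}$. Its other terms contribute nothing. Hence, with $t=-ih$,
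\begin{equation}\label{boundary}
Q_f(r')=\Big(\frac i{ct}\Big)^{1/2}R_{G^*}(\xi,w^*)-R_F(r',w)+(\text{negligible}).
\end{equation}

We expand the right hand side as in the proof of Theorem \ref{expansion}. Lemma \ref{estimate} (1) still applies, since $\re v^*=1/(2c^2)$. So does \eqref{RG}, with the last integral taken along the geodesic from $r$ to $r'$. Three terms which were exponentially small in that proof have to be reconsidered.

First, the terms $\epsilon_n(v^*)$ contribute $\mp i(i/ct)^{1/2}\sum_{n<0}|n|^{-1/2}b^*(n)e(-n\xi)$. This is a fixed multiple of $|h|^{-1/2}$.

Second, let $\chi(\sigma):=\Theta_{G^*}(\xi+i\sigma)-\vartheta^*(0)$. This function is the same along the sequence. It is $O(\sigma^{-1/2})$ at $0$ and decays exponentially at infinity. The integral in $R_{G^*}(\xi,w^*)$ is
\[
\frac1{2v^*}\int_0^\infty\frac{\chi(\sigma)\,d\sigma}{\sqrt{1+\sigma/2v^*}\,\big(1+\sqrt{1+\sigma/2v^*}\big)}.
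\]
By Taylor's formula, it has an asymptotic expansion in powers of $1/v^*$, and hence of $h$. Its product with $(i/ct)^{1/2}$ is negligible.

Third, parametrize the geodesic by $\tau=\gamma(\xi+i\sigma)=r+h/(1-ic^2h\sigma)$. The last integral in \eqref{RG} then differs from $\psi_0t^{-1/2}\log(1+t)$ by a fixed multiple of
\[
|h|^{3/2}\int_0^\infty\chi(\sigma)(1-ic^2h\sigma)^{-3/2}K\Big(r+\frac h{1-ic^2h\sigma},\,r+h,\,w\Big)d\sigma.
\]
For small $h$, the factor multiplying $\chi(\sigma)$ is a smooth function of $(h,h\sigma)$ with bounded derivatives of every order. So this term is negligible, again by Taylor's formula.

The terms of $S_r$ containing $B_r$ and $C_r$ are also negligible. Thus \eqref{boundary} becomes
\[
Q_f(r')\sim\frac{iA_r}{c^{3/2}h}+\sum_{m\ge0}\lambda_m(r)(-ih)^m+(\text{negligible}).
\]
The left hand side is constant, and negligible terms contain no integral power of $h$. By the uniqueness of asymptotic expansions, $\lambda_m(r)=0$ for all $m\ge1$. So $f$ is degenerate by Lemma \ref{degenerate}. This proves (1).

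(2) Since $Q_f$ is linear in $f$, part (1) shows that $f-g$ is degenerate. By Lemma \ref{degenerate}, we have $W(f-g)=\Theta(f-g)=0$, and $H(f-g)+\kappa_{f-g}$ is a linear combination of the $\theta(l^2z)$ with $l^2\mid N$. This proves the first assertion. If $f$ and $g$ have the same constant coefficients, then this combination is zero by the same lemma. If $N$ is square-free, then it equals $\kappa_{f-g}\theta$. Theorem \ref{rational} gives $\kappa_{f-g}=-Q_{f-g}(r')=0$ for $r'\in\mathcal R$, so $H(f-g)=0$ in this case too.
\end{proof}

\end{document}
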